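# Occupation measures in the joint small-noise, long-time limit: the sharp roughness threshold and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Cerrai proved a large deviation principle for the occupation measures of a contracting gradient SPDE whose noise vanishes and becomes rough while the time horizon diverges. We find the necessary and sufficient condition on the noise for this principle, and we remove the contraction, gradient and commutation assumptions. At the critical roughness we prove a different principle, in which the nonlinearity is replaced by its Gaussian average. It holds for reaction–diffusion systems of polynomial growth in every dimension $d\ge2$. We also treat the dynamical $\Phi^4_3$ model. All these principles come from a process-level transfer theorem, which also gives the joint limit left open by Bertini, Gabrielli and Landim.

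## 1. Introduction and results

### 1.1 Setting and known results

Let $H$ be a Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_k)$. Let $Ae_k=-\alpha_ke_k$, where $0<\alpha_1\le\alpha_2\le\dots\to\infty$. Write $H_s$ for the space with norm $|x|_s^2=\sum\alpha_k^sx_k^2$. Let $\pi_N$ be the projection on the first $N$ modes, and $\pi_N^\perp=1-\pi_N$. We study

$$du_n=(Au_n+F(u_n))\,dt+\sigma_nG_n\,dW,\qquad u_n(0)=x_n,\qquad \nu_n=\frac1{T_n}\int_0^{T_n}\delta_{u_n(t)}\,dt. \tag{1}$$

Here $W$ is a cylindrical Wiener process and $(x_n)$ is bounded in $H$. The operators $G_n$ are bounded and self-adjoint, and $G_n\to G$ strongly. The positive sequences $\sigma_n\to0$ and $T_n\to\infty$ are arbitrary. Put

$$b_{n,k}=\frac{\sigma_n^2|G_ne_k|^2}{2\alpha_k},\qquad \Theta_n=\sum_kb_{n,k}.$$

We assume $\Theta_n<\infty$, which says that the linear equation is $H$-valued. Throughout, "LDP" means a large deviation principle with a good rate function.

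Extending the finite-dimensional work [BZ], Budhiraja and Cerrai [BC, Theorem 2.2] proved the LDP for $\nu_n$ in $\mathcal P(H)$, with speed $T_n/\sigma_n^2$ and rate

$$\frac12\int|Q^{-1/2}Ax+Q^{1/2}\nabla U(x)|^2\,\gamma(dx). \tag{2}$$

They assume:

1. $F=Q\nabla U$, where $G=Q^{1/2}$ is injective;
2. global contraction: $\nabla U(0)=0$ and $\|Q\|\operatorname{Lip}(\nabla U)<\alpha_1$;
3. $Q$ and $G_n$ commute with $A$, and $Q^{-1}Ae^{tA}$ is bounded for $t>0$;
4. a trace condition, which implies $\sup_n\sum_k\alpha_k^{2\alpha}b_{n,k}<\infty$ for some $\alpha>0$.

To our knowledge this is the only previous result for SPDEs in this regime.

For non-gradient elliptic diffusions in $\mathbb R^d$, Bertini, Gabrielli and Landim [BGL] identified the process-level rate as the mean Freidlin–Wentzell action. They treat only the two iterated limits, and remark that "a truly joint limit requires new methods".

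On a *fixed* time interval, Hairer and Weber [HW] proved LDPs for the Allen–Cahn equation in $d=2,3$. These cover the renormalised equation and the critical scaling, where the mass is shifted (see also [HRW]). Cerrai and Debussche [CD] treat all dimensions below the critical scaling.

### 1.2 Process-level notation

For a Polish space $(E,d)$, let $\Omega=C([0,\infty);E)$ and $\Omega_L=C([0,L];E)$. Let $\tau_t$ be the time shift, and put $R_T=\frac1T\int_0^T\delta_{\tau_t\omega}\,dt$.

An *action* is a family of Borel maps $S_t:\Omega\to[0,\infty]$, $t>0$, such that $S_t$ depends only on $\omega|_{[0,t]}$ and $S_{t+s}=S_t+S_s\circ\tau_t$. Put

$$\mathcal I(P)=\begin{cases}\int S_1\,dP&P\text{ stationary},\\ \infty&\text{otherwise},\end{cases}\qquad I(\gamma)=\inf\{\mathcal I(P):\ \omega_0\text{ has law }\gamma\text{ under }P\}.$$

Let $a_n\to\infty$; for SPDEs we take $a_n=\sigma_n^{-2}$. We say that *the joint LDP holds in $E$* if $R_{T_n}$ satisfies the LDP in $\mathcal P(\Omega)$ with speed $a_nT_n$ and rate $\mathcal I$. By contraction, $\nu_n$ then satisfies the LDP in $\mathcal P(E)$ with the same speed and rate $I$.

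For (1), the action of a drift $\bar F$ is

$$S_t(\omega)=\inf\Big\{\tfrac12\int_0^t|h|^2:\ \omega_0\in H,\ \ \dot\omega=A\omega+\bar F(\omega)+Gh\text{ on }[0,t]\Big\}. \tag{3}$$

### 1.3 New results

**Theorem A (sharp threshold).** *Let $F:H\to H$ be Lipschitz. Suppose that, for some $c_1,c_2>0$ and $\ell\ge0$,*

$$\langle Ax+F(x),x\rangle\le c_1-c_2|x|^2,\qquad\langle F(x)-F(y),x-y\rangle\le\ell|x-y|^2,$$

$$|w|_1^2>\ell|w|^2\quad\text{for all }0\ne w\in H_1\cap\ker G. \tag{N}$$

*Use the action (3) with $\bar F=F$.*

*(a) If $\Theta_n\to0$, the joint LDP holds in $H_{-s}$ for every $s\in(0,1]$. Moreover $\nu_n$ satisfies the LDP in $\mathcal P(H)$ with speed $T_n/\sigma_n^2$ and rate $I$.*

*(b) If $\Theta_n\not\to0$, then $\nu_n$ satisfies no LDP in $\mathcal P(H)$ at any diverging speed.*

*(c) Suppose $G=Q^{1/2}$, $Qe_k=q_ke_k$ with $q_k>0$, and $F=Q\nabla U$ with $\nabla U$ Lipschitz. Then $I$ equals (2), the integrand being $+\infty$ where it is undefined.*

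Condition (N) is void if $G$ is injective or $\ell<\alpha_1$. Since $b_{n,k}\to0$ for each $k$, assumption 4 implies $\Theta_n\to0$. So Theorem A contains the theorem of [BC]. It also allows several equilibria, periodic orbits, and degenerate or non-commuting noise.

Without the gradient structure, the analogue of (2) is false. Take $\alpha_1=\alpha_2=1$, $G=1$ and $F(x)=x_1e_2-x_2e_1$. Let $\gamma$ be uniform on the unit circle of $\operatorname{span}(e_1,e_2)$. The rotating path gives $I(\gamma)\le\frac12$, whereas $\frac12\int|Ax+F(x)|^2d\gamma=1$.

Next let $D\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. Let $H=L^2(D;\mathbb R^m)$ and let $A=\Delta$ with Dirichlet conditions. As in [BC], take $G_n^2=(1-\delta_n^2\Delta)^{-\beta}$, with $\delta_n\to0$ and $\beta>(d-2)/2$. Thus $G=1$. Define

$$\rho_n=\frac{\sigma_n^2}{4\pi}\log\frac1{\delta_n}\quad(d=2),\qquad \rho_n=\frac{\Gamma(\beta+1-d/2)}{(d-2)(4\pi)^{d/2}\Gamma(\beta)}\,\sigma_n^2\delta_n^{2-d}\quad(d\ge3).$$

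We show below that $\Theta_n\sim m|D|\rho_n$. By Weyl's law, assumption 4 requires $\sigma_n^2\delta_n^{2-d-4\alpha}$ to be bounded. In $d=2$ this forces $\delta_n$ to be at least a power of $\sigma_n$, while the true condition is $\log(1/\delta_n)=o(\sigma_n^{-2})$.

**Theorem B (polynomial growth and critical roughness).** *In this setting let $F(u)=f(u)$, where $f\in C^1(\mathbb R^m;\mathbb R^m)$ satisfies, for some $p\ge2$ and $c_1,c_2,\ell>0$,*

$$|Df(r)|\le c_1(1+|r|)^{p-2},\qquad f(r)\cdot r\le c_1+\alpha_1|r|^2-c_2|r|^p,$$

$$(f(r)-f(r'))\cdot(r-r')\le\ell|r-r'|^2.$$

*Suppose $\rho_n\to\theta\in[0,\infty)$. Put $f_\theta(r)=\mathbb Ef(r+\sqrt\theta\,\mathcal N)$, with $\mathcal N$ standard normal in $\mathbb R^m$.*

*(a) For every $s\in(0,1]$, the joint LDP holds in $H_{-s}$, with the action (3) for $\bar F(u)=f_\theta(u)$.*

*(b) If $\theta=0$, the LDP for $\nu_n$ also holds in $\mathcal P(H)$. If $\theta>0$, no LDP holds there at any diverging speed.*

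*(c) If $f$ is a gradient, in particular if $m=1$, then*

$$I(\gamma)=\frac12\int\|\Delta x+f_\theta(x)\|_{L^2}^2\,\gamma(dx).$$

*The integrand is $+\infty$ unless $x\in H_0^1\cap L^p$ and $\Delta x+f_\theta(x)\in L^2$.*

For example, $f(u)=\mu u-u^3$ gives $f_\theta(u)=(\mu-3\theta)u-u^3$. We do not treat $\rho_n\to\infty$ in Theorem B. After renormalisation, however, the noise can be exactly white.

Fix $\mu\in\mathbb R$ and $-\frac23<\eta<\eta'<-\frac12$. Let $\mathcal C^\eta$ be the closure of the smooth functions in $B^\eta_{\infty,\infty}(\mathbb T^3)$. The $\Phi^4_3$ process $u^\sigma$ is the limit, as $\delta\to0$, of the solutions of

$$\partial_tu=\Delta u+(\mu+3\sigma^2C^{(1)}_\delta-9\sigma^4C_\delta^{(2)})u-u^3+\sigma\xi_\delta. \tag{4}$$

Here $\xi_\delta$ is mollified space-time white noise and the constants are those of [HW].

**Theorem C (the $\Phi^4_3$ model).** *For $u^{\sigma_n}$, with initial data bounded in $B^{\eta'}_{\infty,\infty}$, the joint LDP holds in $\mathcal C^\eta$. The action is $\frac12\int_0^t\|\partial_s\omega-\Delta\omega-\mu\omega+\omega^3\|_{L^2}^2ds$, and*

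$$I(\gamma)=\frac12\int\|\Delta x+\mu x-x^3\|_{L^2}^2\,\gamma(dx),$$

*with integrand $+\infty$ outside $H^2(\mathbb T^3)$.*

These LDPs rest on a general principle. Let $V:E\to[0,\infty]$ have compact sublevel sets $K_M=\{V\le M\}$. For each $n$, let $(P^n_x)_{V(x)<\infty}$ be a time-homogeneous Markov family on $\Omega$. Consider the following conditions.

**(T1)** Whenever $L\in\mathbb N$ and $x_n\to x$ in some $K_M$, the laws $P^n_{x_n}$ satisfy the LDP on $\Omega_L$ with speed $a_n$. The rate is $S_L$ on $\{\omega_0=x\}$ and $\infty$ elsewhere.

**(T2)** There is a nondecreasing $g:[0,\infty)\to\mathbb R$ with $g(\infty)=\infty$ such that, for all $n$ and $x$,
$$E^n_xe^{a_nV(\omega_1)}\le e^{a_n[V(x)-g(V(x))]}.$$

**(T3)** Suppose $\bar S(\omega):=\limsup_LS_L(\omega)/L<\infty$ and $M<\infty$. Then there are paths $\psi^y$, $y\in K_M$, with $\psi^y_0=y$ and
$$\lim_{t\to\infty}\sup_{y\in K_M}d(\psi^y_t,\omega_t)=0,\qquad\limsup_{L\to\infty}\sup_{y\in K_M}S_L(\psi^y)/L\le\bar S(\omega).$$

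**Theorem D (transfer principle).** *Under (T1)–(T3), the joint LDP holds under $P^n_{x_n}$ for every $T_n\to\infty$ and every sequence with $\sup_nV(x_n)<\infty$.*

**Corollary E.** *Under the assumptions of [BGL], recalled in Section 5, the joint LDP holds with $a_n=1/\varepsilon_n$ along every sequence $(\varepsilon_n,T_n)\to(0,\infty)$, for bounded initial points.*

The mean action, and the use of long typical trajectories in the lower bound, come from [BGL]. We also use the exponential martingale method of Donsker and Varadhan, the Boué–Dupuis formula in the form of [BD], and a feedback control of Foias–Prodi type. The test functions in the proof of Theorem A(c) are those of [BC].

## 2. Proof of Theorem D

**Reduction to discrete time.** Let $N_n=\lfloor T_n\rfloor$ and $\hat R_n=N_n^{-1}\sum_{k<N_n}\delta_{\tau_k\omega}$. Put $\hat{\mathcal I}(P)=\int S_1dP$ if $P$ is $\tau_1$-invariant, and $\hat{\mathcal I}(P)=\infty$ otherwise.

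The map $\mathcal AP=\int_0^1(\tau_s)_\#P\,ds$ is continuous and fixes stationary measures. Also $\|R_{T_n}-\mathcal A\hat R_n\|_{TV}\le2/T_n$. If $P$ is $\tau_1$-invariant, then $\mathcal AP$ is stationary, and for $0<s<1$,

$$\int S_1\circ\tau_s\,dP=\int(S_{1-s}\circ\tau_s+S_s\circ\tau_1)\,dP=\int S_1\,dP.$$

By contraction, it suffices to prove the LDP for $\hat R_n$ with speed $a_nN_n$ and rate $\hat{\mathcal I}$.

**Step 1. The sets $\mathcal K_{M,b}=\{\omega\in\Omega_1:\omega_0\in K_M,\ S_1(\omega)\le b\}$ are compact.**

Take $\omega^j\in\mathcal K_{M,b}$. We may assume $\omega^j_0\to x$. The lower bound in (T1), with a constant starting point, gives $n_1<n_2<\cdots$ such that

$$P^{n_j}_{\omega^j_0}\big(B(\omega^j,1/j)\big)\ge e^{-a_{n_j}(b+1/j)}.$$

The set $\mathcal K=\{\omega_0=x,\ S_1\le b\}$ is compact. For $r>0$, the good rate function in (T1) has infimum greater than $b$ on $\{\operatorname{dist}(\cdot,\mathcal K)\ge r\}$. The upper bound in (T1), along $(n_j)$, therefore forces $\operatorname{dist}(\omega^j,\mathcal K)\le r+1/j$ for large $j$. Hence a subsequence of $(\omega^j)$ converges to a point of $\mathcal K$.

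**Step 2. Conditioned processes and the upper bound.**

*Claim.* Suppose that, along a subsequence, Borel sets $\Gamma_n$ satisfy
$$p_n:=P^n_{x_n}(\hat R_n\in\Gamma_n)\ge e^{-a_nN_n(c+o(1))},\qquad c<\infty.$$
Let $Q_n$ be $P^n_{x_n}$ conditioned on this event. Then, along a further subsequence, $\hat R_n$ converges in law under $Q_n$ to a random measure $R$ with $\mathbb E\hat{\mathcal I}(R)\le c$.

To prove this, let $\bar Q_n=E_{Q_n}\hat R_n$. Jensen's inequality gives

$$E^n_{x_n}e^Z\le1\quad\Longrightarrow\quad E_{Q_n}Z\le-\log p_n. \tag{5}$$

By (T2) and the Markov property, (5) applies to

$$Z=a_n\Big[V(\omega_{N_n})-V(x_n)+\sum_{k<N_n}g(V(\omega_k))\Big].$$

This gives $\limsup_n\int g(V(\omega_0))\,d\bar Q_n\le c$. Since $g$ is bounded below and tends to infinity,

$$\eta_M:=\limsup_n\bar Q_n(V(\omega_0)>M)\to0\quad\text{as }M\to\infty.$$

Let $\Phi:\Omega_1\to[0,b]$ be continuous, with $\Phi\le S_1$ on $\{\omega_0\in K_M\}$. Put $\Lambda_n(x)=a_n^{-1}\log E^n_xe^{a_n\Phi}\in[0,b]$. By (T1), Varadhan's lemma and compactness of $K_M$, we have $\sup_{K_M}\Lambda_n\to0$. Applying (5) to $Z=a_n\sum_{k<N_n}[\Phi(\tau_k\omega)-\Lambda_n(\omega_k)]$ gives

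$$\limsup_n\int\Phi\,d\bar Q_n\le c+b\,\eta_M. \tag{6}$$

First take $\Phi=b\min\{1,\operatorname{dist}(\cdot,\mathcal K_{M,b})/r\}$. For every $r>0$ we obtain

$$\limsup_n\bar Q_n\big(\operatorname{dist}(\omega|_{[0,1]},\mathcal K_{M,b})\ge r\big)\le c/b+\eta_M.$$

The right side can be made arbitrarily small. Since $\Omega_1$ is complete and separable, the $[0,1]$-marginals of $\bar Q_n$ are tight.

We have $\|(\tau_1)_\#\hat R_n-\hat R_n\|_{TV}\le2/N_n$. So the $[k,k+1]$-marginals of $\bar Q_n$ are tight for every $k$. Thus $(\bar Q_n)$ is tight, and therefore so are the laws of $\hat R_n$ under $Q_n$. Any subsequential limit $R$ is almost surely $\tau_1$-invariant, and $\bar Q_n\to\bar Q:=\mathbb ER$ along that subsequence.

Now consider the function equal to $S_1\wedge b$ on $\{\omega_0\in K_M\}$ and to $b$ elsewhere. By Step 1 it is lower semicontinuous. It is therefore an increasing limit of functions admissible in (6), and

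$$\int S_1\wedge b\;d\bar Q\le c+b\,\eta_M.$$

Letting $M\to\infty$ and then $b\to\infty$ proves the claim.

If $\Gamma_n=\Gamma$ is closed, then $R\in\Gamma$ almost surely, so $\inf_\Gamma\hat{\mathcal I}\le c$. This is the upper bound.

**Step 3. The lower bound.**

Let $\hat{\mathcal I}(P)=c<\infty$. Let $l\in\mathbb N$, and let $\Phi$ be a Lipschitz function of $\omega|_{[0,l]}$ with values in the unit ball of a Euclidean space. Such functions generate the weak topology. So it suffices to show, for $\eta\in(0,1)$ and all large $n$, that

$$P^n_{x_n}\Big(\Big|\int\Phi\,d\hat R_n-\int\Phi\,dP\Big|\le8\eta\Big)\ge e^{-a_nN_n(c+4\eta)}. \tag{7}$$

By Birkhoff's theorem, $\bar\Phi=\lim L^{-1}\sum_{k<L}\Phi\circ\tau_k$ and $\bar S=\lim S_L/L$ exist $P$-a.s. Their means are $\int\Phi\,dP$ and $c$. By the law of large numbers, we can choose paths $\omega^1,\dots,\omega^J$ at which these limits exist and such that, with $s_j=\bar S(\omega^j)$,

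$$\Big|\frac1J\sum_j\bar\Phi(\omega^j)-\int\Phi\,dP\Big|<\eta,\qquad\frac1J\sum_js_j<c+\eta.$$

Set $c_0=|g(0)|$ and $B=\max_js_j+c_0+4$. Choose $r_0$ with $g(r_0)\ge1+B/\eta$. Fix $M\ge\max\{r_0+c_0+1,\ \sup_nV(x_n)\}$. It matters that $M$ is chosen before the block length $L$.

*Following $\omega^j$.* Define the open set

$$O_j=\Big\{\omega\in\Omega_L:\ \Big|\frac1L\sum_{k=0}^{L-l}\Phi(\tau_k\omega)-\bar\Phi(\omega^j)\Big|<\eta\Big\}.$$

By (T3), we can fix an integer $L\ge l/\eta$ such that, for every $j$ and every $y\in K_M$, the set $O_j$ contains a path starting at $y$ with action at most $L(s_j+\eta)$. By (T1) and compactness of $K_M$, for large $n$,

$$\inf_{y\in K_M}P^n_y(O_j)\ge e^{-a_nL(s_j+2\eta)}.$$

Iterating (T2) gives $E^n_ye^{a_nV(\omega_L)}\le e^{a_n(M+c_0L)}$ for $y\in K_M$. Hence

$$\sup_{y\in K_M}P^n_y\big(V(\omega_L)>M+BL\big)\le e^{-a_nL(s_j+4)}.$$

*Returning to $K_M$.* By (T2) and Chebyshev's inequality, from any starting point $x$ we have, with probability at least $1-e^{-a_n}$,

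$$V(\omega_1)\le V(x)-g(V(x))+1\le\max\{V(x)-B/\eta,\ M\}.$$

Put $L'=\lceil\eta L\rceil\le2\eta L$. Starting in $K_{M+BL}$, the process therefore lies in $K_M$ at time $L'$ with probability at least $1-L'e^{-a_n}$. Combining the three estimates, for large $n$,

$$\inf_{y\in K_M}P^n_y\big(\omega|_{[0,L]}\in O_j,\ \omega_{L+L'}\in K_M\big)\ge e^{-a_nL(s_j+3\eta)}. \tag{8}$$

*Concatenation.* Impose the events in (8) on successive blocks of length $L+L'$. Cycle through $j=1,\dots,J$ for $\lfloor N_n/(J(L+L'))\rfloor$ complete cycles. By the Markov property, the resulting event has probability at least $e^{-a_nN_n(c+4\eta)}$.

On a block of type $j$, at most $l+L'\le3\eta L$ terms $\Phi(\tau_k\omega)$ are not controlled by $O_j$. So the block average is within $6\eta$ of $\bar\Phi(\omega^j)$. The average over a cycle is then within $7\eta$ of $\int\Phi\,dP$. Only a bounded number of terms remain after the last cycle. This proves (7).

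**Step 4. Compact level sets.**

Let $\hat{\mathcal I}(P_j)\le c$ for all $j$. Step 3 gives $n_1<n_2<\cdots$ such that the claim of Step 2 applies with $\Gamma_{n_j}=B(P_j,1/j)$. Under $Q_{n_j}$, the measure $\hat R_{n_j}$ is within $1/j$ of $P_j$. So the limit $R$ is deterministic and is a subsequential limit of $(P_j)$. It satisfies $\hat{\mathcal I}(R)\le c$. ∎

## 3. Proofs of Theorems A and B

### 3.1 A common framework

In Theorem A put $Y=H$ and $p=2$. In Theorem B put $Y=L^p(D;\mathbb R^m)$. Let $X=H_1\cap Y$. In both cases $F$ is one-sided Lipschitz with constant $\ell$, and

$$\|F(x)-F(y)\|_{Y^*}\le C(1+\|x\|_Y+\|y\|_Y)^{p-2}\|x-y\|_Y. \tag{9}$$

The quantity $\langle Av+F(v),v\rangle$ is bounded above both by $C-c_2\|v\|_Y^p$ and by $-|v|_1^2+C(1+\|v\|_Y^p)$. Take a convex combination with small weight on the second bound. Then (9) and Young's inequality give, for some $\kappa>0$,

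$$\langle Av+F(v+z),v\rangle\le-\kappa(|v|_1^2+\|v\|_Y^p)+C(1+\|z\|_Y^p). \tag{10}$$

The drift $\bar F$ has all these properties too, since it is $F$ or a Gaussian average of translates of $F$.

Let $x\in H$, $z\in L^p(0,L;Y)$ and $\varphi\in L^2(0,L;H)$. By the theory of monotone operators [L, Chapter 2], the equation

$$\dot v=Av+F(v+z)+\varphi,\qquad v(0)=x \tag{11}$$

has a unique solution in $C([0,L];H)\cap L^2(0,L;H_1)\cap L^p(0,L;Y)$. By (10),

$$\frac d{dt}|v|^2+\kappa(|v|_1^2+\|v\|_Y^p)\le C(1+\|z\|_Y^p+|\varphi|^2). \tag{12}$$

The same holds for $\bar F$. We denote by $\mathcal G(x,h)$ the solution, in this sense, of the equation in (3).

Let $z_n(t)=\sigma_n\int_0^te^{(t-r)A}G_n\,dW(r)$. Define $u_n^h=z_n+v_n^h$, where $v^h_n$ solves (11) with $z=z_n$ and $\varphi=G_nh$. The solution of (1) is $u_n=u_n^0$. It is Markov by uniqueness, and in Theorem A it is the usual mild solution.

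The variational formula [BD] states that, for bounded Borel functionals $\Phi$ of the path on $[0,T]$,

$$\sigma_n^2\log\mathbb Ee^{\Phi(u_n)/\sigma_n^2}=\sup_h\mathbb E\Big[\Phi(u_n^h)-\frac12\int_0^T|h|^2\Big]. \tag{13}$$

The supremum is over progressively measurable, square-integrable $h$. By monotone convergence, (13) also holds for every Borel $\Phi\ge0$.

### 3.2 Averaging the noise

In Sections 3.2 and 3.3 we assume $\Theta_n\to0$ in the setting of Theorem A. Fix $s\in(0,1]$ and $L>0$.

Choose a dense sequence $(w_j,w_j')$ in $L^p(0,L;Y)^2$. In the setting of Theorem B, choose it to consist of bounded functions. Define

$$\chi(z)=\sum_j2^{-j}\min\Big\{1,\Big|\int_0^L\langle F(w_j+z)-\bar F(w_j),w'_j\rangle\,dt\Big|\Big\}.$$

**Lemma 1.** *We have $\sup_{n,t}\mathbb E\|z_n(t)\|_Y^p<\infty$. Moreover, in probability, $\chi(z_n)\to0$ and $z_n\to0$ in $C([0,L];H_{-s})$.*

*Proof.* The $k$-th coordinate of $z_n$ is an Ornstein–Uhlenbeck process with variance $b_{n,k}(1-e^{-2\alpha_kt})$. In Theorem A this gives $\mathbb E|z_n(t)|^2\le\Theta_n\to0$, and the first two assertions follow.

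In Theorem B, the components of $z_n(t)$ are independent. The covariance of $z_n(t)$ is $\Sigma_n(1-e^{2tA})$, where $\Sigma_n=\frac12\sigma_n^2(-\Delta)^{-1}G_n^2$. In terms of the Dirichlet heat kernel $p_t$, the scalar kernel of $\Sigma_n$ has diagonal

$$\vartheta_n(\xi)=\frac{\sigma_n^2}{2\Gamma(\beta)}\int_0^\infty r^{\beta-1}e^{-r}\int_{\delta_n^2r}^\infty p_t(\xi,\xi)\,dt\,dr.$$

Recall that $(4\pi t)^{d/2}p_t(\xi,\xi)$ is at most $1$ and tends to $1$ as $t\to0$. Also $p_t(\xi,\xi)\le Ce^{-\alpha_1t}$ for $t\ge1$.

For $d\ge3$, substitute $t=\delta_n^2t'$. For $d=2$, the inner integral is at most $C+(4\pi)^{-1}\log^+(1/(\delta_n^2r))$, and it is asymptotic to $(2\pi)^{-1}\log(1/\delta_n)$. In both cases, dominated convergence shows that $\vartheta_n/\rho_n\to1$ pointwise and boundedly on $D$. Hence $\Theta_n\sim m|D|\rho_n$. The pointwise variances are uniformly bounded, which gives the moment bound.

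For fixed $t>0$,

$$\operatorname{tr}(\Sigma_ne^{2tA})\to0,\qquad\|\Sigma_n(1-e^{2tA})\|_{HS}^2\le\|\Sigma_n\|\,\Theta_n\le C\sigma_n^2.$$

So the covariance matrix of $(z_n(t,\xi),z_n(t,\xi'))$ is bounded and converges in measure on $D\times D$ to $\theta\,\mathrm{Id}_{2m}$.

Let $J_n(t,\xi)=w_j'\cdot(f(w_j+z_n)-f_\theta(w_j))$, evaluated at $(t,\xi)$. The expectation $\mathbb E[J_n(t,\xi)J_n(t,\xi')]$ is uniformly bounded. It is a continuous function of that covariance matrix, and it vanishes at $\theta\,\mathrm{Id}_{2m}$. By bounded convergence, $\mathbb E(\int_DJ_n(t,\xi)\,d\xi)^2\to0$. Integrating in $t$ gives $\chi(z_n)\to0$ in probability.

Finally, in both settings,

$$\mathbb E|z_n(t)-z_n(t')|_{-s}^2\le2\sum_k\alpha_k^{-s}b_{n,k}(1-e^{-\alpha_k|t-t'|})\le2|t-t'|^{s/2}\sum_k\alpha_k^{-s/2}b_{n,k}.$$

The last sum tends to zero, because $\Theta_n$ is bounded and each $b_{n,k}\to0$. Equivalence of Gaussian moments and Kolmogorov's criterion finish the proof. ∎

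**Lemma 2.** *Let $y_n\rightharpoonup x$ in $H$ and $\varphi_n\rightharpoonup\varphi$ in $L^2(0,L;H)$. Let $(\zeta_n)$ be bounded in $L^p(0,L;Y)$, with $\chi(\zeta_n)\to0$. Then the solutions $v_n$ of (11) with data $(y_n,\zeta_n,\varphi_n)$ converge in $C([0,L];H_{-s})$ to the solution of*
$$\dot v=Av+\bar F(v)+\varphi,\qquad v(0)=x.$$
*The same holds if $F(v_n+\zeta_n)$ is replaced by $\bar F(v_n)$.*

*Proof.* By (12), $v_n$ is bounded in $L^\infty H\cap L^2H_1\cap L^pY$. By (9), $F(v_n+\zeta_n)$ is bounded in $L^{p'}Y^*$, so $\dot v_n$ is bounded in $L^{p'}X^*$. By the Aubin–Lions–Simon theorem [S, Corollary 4], a subsequence converges to some $v$ in $L^2H$ and in $C([0,L];H_{-s})$.

We claim that $F(v_n+\zeta_n)-F(v+\zeta_n)\rightharpoonup0$ in $L^{p'}Y^*$. For $p=2$ this follows from (9). For $p>2$, Hölder's inequality bounds its space-time $L^1$ norm by $C\|v_n-v\|_{L^{p/2}}$. This tends to zero by interpolation, and boundedness in $L^{p'}$ gives the claim.

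Also $F(v+\zeta_n)\rightharpoonup\bar F(v)$, by $\chi(\zeta_n)\to0$, density and (9). So $v$ solves the limit equation, and uniqueness gives convergence of the whole sequence. The proof for $\bar F(v_n)$ is the same. ∎

### 3.3 The joint LDP

We apply Theorem D with $E=H_{-s}$. Take $V=\lambda|\cdot|^2$ on $H$ and $V=\infty$ off $H$, where $\lambda>0$ is chosen below.

By Lemma 2, the sets $\{|\omega_0|\le M,\ S_t\le b\}$ are compact in $\Omega_t$. Hence $S_t$ is Borel. It is additive by uniqueness and concatenation. A finite infimum in (3) is attained at the unique control with values in $(\ker G)^\perp$, which we call the minimal control.

**(T1).** Let $x_n\to x$ in $K_M$, so that $x_n\rightharpoonup x$ in $H$. If $h_n\rightharpoonup h$, then $G_nh_n\rightharpoonup Gh$, by self-adjointness and strong convergence.

Arguing by contradiction, Lemma 2 now gives the following. For all $b,R,\varepsilon>0$ there are $n_0$ and $\varepsilon'>0$ such that

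$$\|v_n^h-\mathcal G(x,h)\|_{\Omega_L}\le\varepsilon$$

whenever $n\ge n_0$, $\|h\|_{L^2}\le b$, $\|z_n\|_{L^pY}\le R$ and $\chi(z_n)\le\varepsilon'$. By Lemma 1, for every $b$,

$$\sup_{\|h\|_{L^2}\le b}\|u_n^h-\mathcal G(x,h)\|_{\Omega_L}\to0\quad\text{in probability}. \tag{14}$$

Let $\Phi$ be bounded and Lipschitz on $\Omega_L$. In (13) we may restrict to controls with $\mathbb E\|h\|_{L^2}^2\le4\|\Phi\|_\infty$. By (14) and Chebyshev's inequality, $\mathbb E|\Phi(u_n^h)-\Phi(\mathcal G(x,h))|\to0$ uniformly over these controls. So (13) converges to $\sup_{\omega_0=x}(\Phi-S_L)$. This Laplace principle implies the LDP [DE, Section 1.2].

**(T2).** By (12), Gronwall's inequality and Lemma 1, there are $\varrho<1$ and $C_0$, independent of $n$ and of the starting point $x$, such that

$$\mathbb E|u_n^h(1)|^2\le\varrho|x|^2+C_0\Big(1+\mathbb E\int_0^1|h|^2\Big).$$

Take $\lambda=1/(2C_0)$ and apply (13) to $V(u_n(1))$. This gives (T2) with $g(r)=(1-\varrho)r-\frac12$.

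**(T3).** There is $K>0$ such that

$$|w|_1^2+K|Gw|^2\ge(\ell+1/K)|w|^2\qquad(w\in H_1).$$

Otherwise we could find unit vectors violating this for $K=1,2,\dots$. A subsequence would converge in $H$ to a unit vector $w\in\ker G$ with $|w|_1^2\le\ell$, contradicting (N).

Let $\bar S(\omega)<\infty$, and let $h$ be the minimal control of $\omega$. Let $\psi^y$ solve

$$\dot\psi=A\psi+\bar F(\psi)+G\big(h-KG(\psi-\omega)\big),\qquad\psi_0=y.$$

The energy identity gives $|\psi^y_t-\omega_t|\le e^{-t/K}|y-\omega_0|$. Consequently

$$\sqrt{2S_L(\psi^y)}\le\sqrt{2S_L(\omega)}+C|y-\omega_0|,$$

with $C$ independent of $L$. This proves (T3), and hence the joint LDPs in Theorems A(a) and B(a).

### 3.4 The threshold for the strong topology

In Theorem B we have $\Theta_n\to m|D|\theta$. So in both theorems we must show that $\nu_n$ satisfies an LDP in $\mathcal P(H)$ exactly when $\Theta_n\to0$, and that the rate is then $I$.

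**Sufficiency.** Suppose $\Theta_n\to0$. Integrating (12) gives

$$\mathbb E\int_0^{T_n}|v_n^h|_1^2\le C\Big(T_n+\mathbb E\int_0^{T_n}|h|^2\Big).$$

Also $\alpha_N|\pi_N^\perp u_n^h|^2\le2|v_n^h|_1^2+2\alpha_N|z_n|^2$. By (13), for some $\lambda'>0$ independent of $n$ and $N$,

$$\frac{\sigma_n^2}{T_n}\log\mathbb E\exp\Big(\frac{\lambda'\alpha_N}{\sigma_n^2}\int_0^{T_n}|\pi_N^\perp u_n|^2dt\Big)\le C+2\lambda'\alpha_N\Theta_n.$$

The bounded-Lipschitz distance on $\mathcal P(H)$ satisfies $d_{BL}(\nu,(\pi_N)_\#\nu)^2\le\int|\pi_N^\perp x|^2d\nu$. Hence, for every $r>0$,

$$\limsup_n\frac{\sigma_n^2}{T_n}\log\mathbb P\big(d_{BL}(\nu_n,(\pi_N)_\#\nu_n)>r\big)\le C-\lambda'\alpha_Nr^2.$$

By contraction, $(\pi_N)_\#\nu_n$ satisfies an LDP in $\mathcal P(H)$. It is therefore exponentially tight [DZ, Exercise 4.1.10]. Taking $N$ large, we find for all $b,r>0$ a compact $\mathcal K\subset\mathcal P(H)$ with

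$$\limsup_n\frac{\sigma_n^2}{T_n}\log\mathbb P\big(d_{BL}(\nu_n,\mathcal K)>r\big)\le-b.$$

For a sequence in a complete separable space, this implies exponential tightness [FK, Lemma 3.3]. The rate $I$ is infinite outside $\mathcal P(H)$. The inverse contraction principle [DZ, Theorem 4.2.4] now transfers the LDP from $\mathcal P(H_{-s})$ to $\mathcal P(H)$.

**Necessity.** Pass to a subsequence with $\Theta_n\ge\theta_0>0$. In Theorem A, $\Theta_n$ may be unbounded. Let $t_n$ be uniform on $[0,T_n]$ and independent of $W$, so that $u_n(t_n)$ has law $\mathbb E\nu_n$.

In both settings $\mathbb E\|z_n(t)\|_Y^p\le C(1+\Theta_n)$. So (12) gives $\mathbb E|v^0_n(t_n)|_1^2\le C\Theta_n$, and

$$\mathbb P\big(|\pi_N^\perp v_n^0(t_n)|>\tfrac14\sqrt{\Theta_n}\big)\le C/\alpha_N.$$

For fixed $t$, the variable $|\pi_N^\perp z_n(t)|^2$ has mean $\sum_{k>N}b_{n,k}(1-e^{-2\alpha_kt})$. Its variance is at most $C\sigma_n^2\Theta_n$, because the covariance of $z_n(t)$ has norm at most $C\sigma_n^2$ and trace at most $\Theta_n$. Since $t_n\to\infty$ in probability, $|\pi_N^\perp z_n(t_n)|^2/\Theta_n\to1$ in probability for each $N$. Therefore

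$$\limsup_n\ \mathbb E\nu_n\big\{x:|\pi_N^\perp x|<\tfrac12\sqrt{\theta_0}\big\}\le C/\alpha_N.$$

Any compact $K\subset H$ lies in this set for all large $N$. Thus $\mathbb E\nu_n(K)\to0$, and the laws of $\nu_n$ are not tight on $\mathcal P(H)$. An LDP at a diverging speed would make them exponentially tight, hence tight. This completes Theorems A(a), A(b) and B(b).

### 3.5 The explicit rate functions

**Lemma 3.** *Let $\xi_0,\xi_1$ be real random variables with the same law. Suppose $\xi_1-\xi_0\le Z-Z'$, where $Z$ is integrable and $Z'\ge0$. Then $\mathbb EZ'\le\mathbb EZ$.*

*Proof.* Truncate $\xi_0$ and $\xi_1$ at $\pm j$. The difference of the truncations has mean zero and is at most $Z^+$. Fatou's lemma gives $0\le\mathbb E(\xi_1-\xi_0)\le\mathbb EZ-\mathbb EZ'$. ∎

Write $\Psi(x)=Q^{-1/2}Ax+Q^{1/2}\nabla U(x)$ in A(c), and $\Psi(x)=\Delta x+f_\theta(x)$ in B(c). If $\Psi(x)\in H$, the constant path at $x$ has control $-\Psi(x)$. Averaging constant paths over $\gamma$ gives $I(\gamma)\le\frac12\int|\Psi|^2d\gamma$.

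For the converse, let $P$ be stationary with marginal $\gamma$ and $\mathcal I(P)<\infty$. Let $h$ be the minimal control. We must show that

$$\int|\Psi|^2d\gamma\le2\,\mathcal I(P). \tag{15}$$

**Theorem A(c).** By (12) and Lemma 3, $\int|x|^2d\gamma<\infty$. Define

$$U_N(x)=U(\pi_Nx)-\frac12\sum_{k\le N}\frac{\alpha_k}{q_k}x_k^2,\qquad\Psi_N=Q^{1/2}\nabla U_N,$$

$$r_N(x)=Q^{1/2}\pi_N\big(\nabla U(x)-\nabla U(\pi_Nx)\big).$$

By dominated convergence, $r_N\to0$ in $L^2(\gamma;H)$. Along the path, $Q^{-1/2}\pi_N\dot\omega=\Psi_N+r_N+\pi_Nh$. Hence

$$\frac d{dt}U_N(\omega)=\langle\Psi_N,\Psi_N+r_N+h\rangle\ge\tfrac12|\Psi_N|^2-\tfrac12|r_N+h|^2.$$

Lemma 3, applied to $\xi_i=-U_N(\omega_i)$, gives

$$\int|\Psi_N|^2d\gamma\le E_P\int_0^1|r_N(\omega_t)+h_t|^2dt\longrightarrow2\,\mathcal I(P).$$

For every $x$, the $k$-th coordinate of $\Psi_N(x)$ tends to $-\alpha_kq_k^{-1/2}x_k+q_k^{1/2}\partial_kU(x)$. The squares of these limits sum to $|\Psi(x)|^2\in[0,\infty]$. Fatou's lemma gives (15).

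**Theorem B(c).** Write $f_\theta=\nabla U_\theta$. Put $\mathcal E(x)=\int_D(\frac12|\nabla x|^2-U_\theta(x))$ on $X$, and $\mathcal E=\infty$ on $H\setminus X$.

The functional $\mathcal E+\frac\ell2|\cdot|^2$ is convex and lower semicontinuous on $H$. For $p>2$, lower semicontinuity uses $-U_\theta(r)\ge c|r|^p-C$. Its subdifferential is $\ell x-\Psi(x)$, with domain $\{x\in X:\Psi(x)\in H\}$.

The path $\omega$ solves the corresponding subgradient equation with forcing $h+\ell\omega\in L^2_{\rm loc}$; the variational and subgradient solutions agree by monotonicity. By Brezis's regularity theorem and chain rule [Br, Theorem 3.6 and Lemma 3.3], $\dot\omega\in L^2(1,2;H)$ and $\mathcal E(\omega_t)$ is absolutely continuous on $[1,2]$. Moreover

$$\frac d{dt}\mathcal E(\omega)=-\langle\Psi(\omega),\Psi(\omega)+h\rangle\le\tfrac12|h|^2-\tfrac12|\Psi(\omega)|^2.$$

Lemma 3, applied to $\mathcal E(\omega_1)$ and $\mathcal E(\omega_2)$, gives (15). Theorems A and B are proved. ∎

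## 4. Proof of Theorem C

The process $u^\sigma$ is a global Markov process with continuous paths in $E=\mathcal C^\eta$ [H, MW].

Let $\mathcal G(x,h)$ be the mild solution of $\partial_t\omega=\Delta\omega+\mu\omega-\omega^3+h$ with $\omega_0=x$. For $h\in L^2$ and positive times, it is a variational solution and is continuous in $H^1$. The action in Theorem C is understood as $\frac12\|h\|_{L^2}^2$ on such paths, and $\infty$ on all others. We use two published results.

**(Φ1)** ([H] and [HW, Sections 2 and 4]; see also [KM, Appendix B].) On $[0,L]$ we have $u^\sigma=\mathcal S(x,Z^\sigma)$, where the renormalised model $Z^\sigma$ does not depend on the initial point $x$. It satisfies an LDP with speed $\sigma^{-2}$ and rate $\inf\{\frac12\|h\|_{L^2}^2:Z(h)=Z\}$, where $Z(h)$ is the canonical lift of $h$. The map $\mathcal S$ is jointly continuous near each $(x,Z(h))$, and $\mathcal S(x,Z(h))=\mathcal G(x,h)$.

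**(Φ2)** ([MoW, Theorem 2.1 and Remark 2.2].) Fix a small $\epsilon\in(0,\frac16)$. Suppose that smooth functions on $(0,1)\times(-1,1)^3$ satisfy

$$(\partial_t-\Delta)u=-u^3+\zeta+(3C_1-9C_2)u,\qquad(\partial_t-\Delta)z=\zeta.$$

Then on $(\frac14,1)\times(-\frac12,\frac12)^3$,

$$|u-z|\le C\max\Big\{1,\ \max_\tau[\tau]^{1/(n_\tau(1/2-\epsilon))}\Big\}.$$

The $[\tau]$ are seminorms of nine explicit renormalised polynomials in $\zeta$, of degrees $n_\tau$. One of these polynomials is $z$. For $\zeta=\xi_\delta$ and the standard constants, the variables $[\tau]^{1/n_\tau}$ have Gaussian tails, uniformly in $\delta$.

We apply Theorem D with $V(x)=\lambda\|x\|_{B^{\eta'}_{\infty,\infty}}^{2/3}$, whose sublevel sets are compact in $E$.

**(T1).** If $x_n\to x$, apply the contraction principle to $(x_n,Z^{\sigma_n})$, using (Φ1). Continuity is needed only at points of finite rate.

**(T2).** Replacing $(\zeta,C_1,C_2)$ by $(\sigma\zeta,\sigma^2C_1,\sigma^4C_2)$ multiplies $[\tau]$ by $\sigma^{n_\tau}$.

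The mass $\mu$ is absorbed by adding a bounded constant $c'$ to $\sigma^4C_2$. So is any bounded difference between conventions for the renormalisation constants. In [MoW, Section 2.2], $C_2$ enters only two seminorms, through the terms $-C_2$ and $-3C_2z$. These seminorms therefore change by at most $|c'|$ and $3|c'|\sigma[z]$.

Cover $\{1\}\times\mathbb T^3$ by finitely many translates of the smaller cylinder in (Φ2), with the larger cylinders contained in $\{t>0\}$. The $B^{\eta'}_{\infty,\infty}$ norm of the Gaussian field $z(1)$ has Gaussian tails, uniformly in $\delta$. So for every initial point, the solution of (4) satisfies

$$\|u(1)\|_{B^{\eta'}_{\infty,\infty}}\le C(1+\sigma\Xi_\delta)^3,$$

where $\Xi_\delta$ depends only on $\xi_\delta$ and $\sup_\delta\mathbb Ee^{\lambda_0\Xi_\delta^2}<\infty$ for some $\lambda_0>0$.

Choose $\lambda$ small and let $\delta\to0$, using Fatou's lemma and lower semicontinuity of $V$. For $\sigma\le1$ we obtain

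$$\sup_xE_xe^{V(u^\sigma(1))/\sigma^2}\le e^{C/\sigma^2}.$$

This is (T2) with $g(r)=r-C$.

**(T3).** On $[0,1]$ let $\psi^y=\mathcal G(y,0)$. The maximum principle bounds $\psi^y$ on $[\frac12,1]\times\mathbb T^3$ independently of $y$. By parabolic smoothing, $\psi^y_1$ is bounded in $H^1$. Set

$$\psi_t^y=\omega_t+(2-t)e^{(t-1)\Delta}(\psi_1^y-\omega_1)\quad(1\le t\le2),\qquad\psi^y_t=\omega_t\quad(t\ge2).$$

If $h$ is the control of $\omega$, the control of $\psi^y$ on $[1,2]$ is

$$h-e^{(t-1)\Delta}(\psi_1^y-\omega_1)-\mu(\psi^y-\omega)+(\psi^y)^3-\omega^3.$$

Since $H^1(\mathbb T^3)\subset L^6$, this is bounded in $L^2$ uniformly in $y$. So (T3) holds.

Theorem D gives the joint LDP. The formula for $I$ follows from the proof of Theorem B(c), with $X=H^1(\mathbb T^3)$ and the nonlinearity $\mu r-r^3$. That proof uses the path only at positive times. ∎

## 5. Proof of Corollary E

In [BGL] the generator is $L_\varepsilon=\varepsilon\operatorname{tr}(aD^2)+b\cdot\nabla$, with $b=-a\nabla U+c$. The matrix $a\in C^2$ is uniformly elliptic, and $a$ and $c\in C^1$ are bounded with bounded derivatives. The potential $U\ge0$ is $C^2$ and satisfies, for some $\varepsilon_0>0$, as $|x|\to\infty$,

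$$\nabla U\cdot x/|x|\to\infty,\qquad\nabla U\cdot a\nabla U-\varepsilon_0\operatorname{tr}(aD^2U)\to\infty.$$

The action is $S_t=\frac14\int_0^t(\dot\omega-b)\cdot a^{-1}(\dot\omega-b)$. The empirical process in [BGL] is periodised, which changes each finite-window marginal by $O(1/T)$ in total variation.

Condition (T1) is the Freidlin–Wentzell–Azencott theorem, as used in [BGL, Section 3]. For (T3), move from $y$ to $\omega_1$ along a straight line in unit time, and then follow $\omega$.

For (T2), take $V=U/2$. For $\varepsilon\le\min\{1,\varepsilon_0/4\}$,

$$e^{-V/\varepsilon}L_\varepsilon e^{V/\varepsilon}=\frac1{2\varepsilon}\Big[-\tfrac12\nabla U\cdot a\nabla U+c\cdot\nabla U+\varepsilon\operatorname{tr}(aD^2U)\Big]\le-\frac{w(V)}\varepsilon,$$

where $w$ is nondecreasing, independent of $\varepsilon$, and tends to infinity. Hence $\exp\{\varepsilon^{-1}[V(\omega_t)+\int_0^tw(V(\omega_r))\,dr]\}$ is a supermartingale.

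Split according to whether $V(\omega_t)$ reaches $V(x)/2$ by time $1$. If it does, use the strong Markov property. This gives

$$E_xe^{V(\omega_1)/\varepsilon}\le e^{[V(x)-w(V(x)/2)]/\varepsilon}+e^{[V(x)/2+|w(0)|]/\varepsilon}.$$

So (T2) holds with $g(r)=\min\{w(r/2),\ r/2-|w(0)|\}-1$, and Theorem D applies. ∎
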